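# A Single Square for Multivariate Distribution and Level Set Scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Taylor, Ben Taieb and Li introduce a class of $L^2$ scoring rules for multivariate distributions. They prove that these rules are proper and that they decompose into consistent scoring functions for level sets. We give a simpler joint proof of their two theorems. Up to a constant factor, the score of a set $A$ at level $\alpha$ is the $L^2$ score itself, evaluated at the function $2\alpha\mathbf 1_A$. One completed square therefore gives both propriety and consistency, and consistency amounts to rounding a number to the nearer of $0$ and $2\alpha$. The argument also identifies every optimal set. It shows that the original condition for strict consistency is insufficient in general, and it supplies a necessary and sufficient replacement. The original condition remains valid for level sets of cumulative distributions and lower partial moments.

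## 1. Introduction

A decision maker may need a forecast of a whole distribution, or only of a region determined by it. Density level sets, for example, are used to detect anomalies (Rigollet and Vert 2009), and level sets of a cumulative distribution function (CDF) are used to measure joint risk (Embrechts and Puccetti 2006). In either situation, the correct forecast should have the best expected score (Gneiting and Raftery 2007).

Meng et al. (2023) treat both kinds of forecast by convolving the distribution with a kernel $w$. Their Theorem 1 states that the resulting $L^2$ scores are proper, and identifies their divergence. Their Theorem 2 decomposes these scores into consistent scores for level sets. This extends the representation of the continuous ranked probability score (CRPS) as an integral of quantile scores (Laio and Tamea 2007). They prove the first theorem by expanding a difference of double integrals. For consistency, they make a second expectation calculation, partition the space into four sets, and examine signs.

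The shortest related arguments that we know also keep the two problems apart. When $w$ is a function, propriety follows by integrating squared errors (Matheson and Winkler 1976, Pic et al. 2024), or from the theory of kernel scores (Waghmare and Ziegel 2025). The Dirac kernel is handled by the classical calculation for the quadratic score. For density level sets, consistency follows from the excess mass argument (Hartigan 1987, Müller and Sawitzki 1991), given concisely by Rigollet and Vert (2009, Section 2.1). Fissler et al. (2021) prove consistency for Vorob'ev quantiles, which include CDF level sets.

This paper makes two contributions. First, we remove the need for a separate expectation calculation for level sets, by observing that both kinds of score are values of the same quadratic functional. We have not found this reduction in the literature. The tools that accompany it are known. The completed square is the classical one for the quadratic score, and rounding at the midpoint is the rule of least squares quantization (Lloyd 1982). The layer cake step in the decomposition is that of Meng et al.

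Second, we correct one clause. Meng et al. claim strict consistency whenever the level set is the closure of the corresponding strict level set. We give a counterexample and prove the exact condition. Every other assertion of their two theorems is proved in full. Our references to their statements are to the arXiv version.

Section 2 sets out the notation. Section 3 concerns distributions, and Section 4 concerns level sets. Section 5 concludes. The assumptions and proofs are in the appendices.

## 2. Preliminaries

Let $\mathcal V^d$ be a class of probability measures on $\mathbb R^d$. We write $P_X\in\mathcal V^d$ for a forecast and $P_Y\in\mathcal V^d$ for the distribution of the outcome $Y$. Given an integrable Borel function $h:\mathbb R^d\to[0,\infty)$, put $d\lambda=h(z)\,dz$. The inner product and norm of $L^2(\lambda)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Unless a measure is named, "null" and "a.e." refer to Lebesgue measure.

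The kernel $w$ is either a locally finite signed Borel measure or a real Borel function, which we identify with $w(t)\,dt$. We write $g_Y$ for a fixed real Borel density of $P_Y*w$, and likewise $g_X$. In the notation of Meng et al., $g_Y=f_Y*w$. If $w$ is a function, we take $g_Y(z)=\mathbb E\,w(z-Y)$ wherever this is finite. If $w\ge0$, we take $g_Y\ge0$.

For a realization $y$, define $\mu_y$ by
$$
\int\varphi\,d\mu_y=\int\varphi(y+t)\,h(y+t)\,w(dt),
$$
and define $|\mu_y|$ in the same way from $|w|$. Thus $d\mu_y=w(z-y)h(z)\,dz$ for a function $w$, while $\mu_y=h(y)\delta_y$ for $w=\delta_0$.

By definition, $P_Y*w$ is the image of $P_Y\otimes w$ under addition. Integrating $\varphi h$ against it gives
$$
\mathbb E\int\varphi\,d\mu_Y=\int\varphi\,g_Y\,d\lambda. \tag{1}
$$
By Fubini's theorem, (1) holds with absolute convergence whenever $\mathbb E\int|\varphi|\,d|\mu_Y|<\infty$. By Tonelli's theorem, it also holds whenever $w$ and $\varphi$ are nonnegative.

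## 3. A Quadratic Functional for Scoring Rules

The *divergence* of a scoring rule $S$ is $\mathbb E\,S(P_X,Y)-\mathbb E\,S(P_Y,Y)$. The rule is *proper* if its divergence is nonnegative on $\mathcal V^d$. It is *strictly proper* if, in addition, the divergence vanishes only when $P_X=P_Y$.

### 3.1. Completing the Square

The two $L^2$ scoring rules of Meng et al. are
$$
S(P_X,y)=\int\big(g_X(z)-w(z-y)\big)^2\,d\lambda(z), \tag{2}
$$
which requires $w$ to be a function, and
$$
S'(P_X,y)=\|g_X\|^2-2\int g_X\,d\mu_y. \tag{3}
$$
Expression (3) makes sense for functions that do not arise from any distribution. We therefore define
$$
Q(\varphi,y)=\|\varphi\|^2-2\int\varphi\,d\mu_y. \tag{4}
$$
Call a Borel function $\varphi$ *admissible* if $\|\varphi\|<\infty$ and $\mathbb E\int|\varphi|\,d|\mu_Y|<\infty$. If $\varphi$ is admissible and $\|g_Y\|<\infty$, then (1) gives
$$
\boxed{\;\mathbb E\,Q(\varphi,Y)=\|\varphi\|^2-2\langle\varphi,g_Y\rangle=\|\varphi-g_Y\|^2-\|g_Y\|^2.\;} \tag{5}
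$$
Within any family of admissible functions, the best reports are therefore those nearest to $g_Y$. The family $\{g_X:P_X\in\mathcal V^d\}$ gives the first theorem. Assumption 1 is stated in Appendix A, and the proof is in Appendix B.

**Theorem 1.** *Under Assumption 1(a) and (c), $S'$ is proper and has divergence*
$$
\int_{\mathbb R^d}\big(g_X(z)-g_Y(z)\big)^2h(z)\,dz.
$$
*It is strictly proper if $h>0$ a.e. and if $g_X=g_Y$ a.e. implies $P_X=P_Y$ within $\mathcal V^d$. If Assumption 1(b) also holds, the same conclusions hold for $S$.*

### 3.2. Particular Cases

The three examples of Meng et al. are as follows. For $w=\delta_0$, the function $g_X$ is the density and $S'$ is the weighted quadratic score. For $w(z)=\mathbf 1\{z\ge0\}$, it is the CDF and $S$ is the weighted multivariate CRPS. For $w(z)=\prod_j\max(z_j,0)^k/k!$ with $k\ge1$, it is the lower partial moment (LPM) of order $k$. Identity (5) never squares $w$, so it covers the first example directly, even though $S$ is undefined there.

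## 4. Scoring Functions for Level Sets

In this section, $w\ge0$ and $\alpha>0$. We write $L(g;\alpha)=\{g\ge\alpha\}$. A score for Borel sets is *consistent* if $L(g_Y;\alpha)$ minimizes its expectation. It is *strictly consistent* at $P_Y$ if, in addition, every minimizer differs from $L(g_Y;\alpha)$ by a null set. Null sets must be allowed, as they are in the proof of Meng et al., because they do not affect the expected scores considered here.

### 4.1. Sets as Two-Valued Reports

The level set score of Meng et al. is
$$
(S')^\Gamma(A,y;\alpha)=\alpha\lambda(A)-\mu_y(A). \tag{6}
$$
For a function $w$, this equals $\int_A(\alpha-w(z-y))h(z)\,dz$. Substituting $\varphi=2\alpha\mathbf 1_A$ in (4) gives
$$
\boxed{\;Q(2\alpha\mathbf 1_A,y)=4\alpha^2\lambda(A)-4\alpha\mu_y(A)=4\alpha\,(S')^\Gamma(A,y;\alpha).\;} \tag{7}
$$
Choosing a set is thus the problem of Section 3.1, with reports restricted to the values $0$ and $2\alpha$. The level $\alpha$ is the midpoint of these values. This gives the second theorem, which is also proved in Appendix B.

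**Theorem 2.** *Suppose that Assumption 1(a) and (c) hold, that $w\ge0$, and that $\alpha>0$.*

*(a) The score (6) is $P_Y$-integrable for every Borel set $A$. A set $A$ minimizes its expectation if and only if*
$$
\{g_Y>\alpha\}\subseteq A\subseteq\{g_Y\ge\alpha\}\quad\text{up to $\lambda$-null sets}. \tag{8}
$$
*In particular, the score is consistent for $L(g_Y;\alpha)$.*

*(b) If $h>0$ a.e., the score is strictly consistent at $P_Y$ if and only if $\{g_Y=\alpha\}$ is null.*

*(c) At every $y$ for which $S'(P_X,y)$ is finite,*
$$
\tfrac12S'(P_X,y)=\int_0^\infty(S')^\Gamma\big(L(g_X;\alpha),y;\alpha\big)\,d\alpha. \tag{9}
$$

**Remark 1.** One case of (7) is familiar. Take $d=1$, the Heaviside kernel, $\alpha=1/2$ and $A=[q,\infty)$. Then $2\alpha\mathbf 1_A$ is the CDF of a point mass at $q$. Up to a term depending only on $y$, (7) is the weighted form of the fact that the CRPS of a point forecast is its absolute error (Gneiting and Raftery 2007).

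**Remark 2.** Integrability of $h$ is used only to ensure that $\lambda(A)<\infty$. Without it, both theorems hold with $A$ restricted to sets of finite $\lambda$-measure. These include the level sets, since $\lambda\{g_X\ge\alpha\}\le\|g_X\|^2/\alpha^2$. For $w=\delta_0$, the proofs also apply to probability mass functions on a countable set, with counting measure in place of Lebesgue measure.

### 4.2. Particular Cases of Strict Consistency

Meng et al. assert strict consistency when $h>0$ a.e. and
$$
L(g_Y;\alpha)=\overline{\{g_Y>\alpha\}}. \tag{10}
$$
Their proof infers from (10) that $\{g_Y=\alpha\}$ is null. However, the boundary of an open set can have positive measure. The next result describes what (10) does and does not imply. It is proved in Appendix C and is not needed for Theorems 1 and 2.

**Proposition 1.** *Consider the setting of Theorem 2, with $h>0$ a.e. and with (10) satisfied.*

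*(a) Strict consistency can fail, even if $Y$ has a bounded density, $w$ is the indicator of an interval, and $h$ is a normal density.*

*(b) Strict consistency holds if $g_Y$ is nondecreasing in each coordinate. This covers CDF and LPM level sets.*

*(c) If $g_Y$ is continuous, then $L(g_Y;\alpha)$ is the only minimizer among sets that equal the closure of their interior.*

Condition (10) and the approach in part (c) come from the treatment of Vorob'ev quantiles by Fissler et al. (2021, Theorem 5.5).

## 5. Conclusion

The distribution and level set scores of Meng et al. are restrictions of one quadratic functional. Its expectation is the squared distance to $g_Y$, less a constant. Among smoothed distributions, the nearest report is $g_Y$ itself. Among functions with values $0$ and $2\alpha$, a nearest report is obtained by rounding $g_Y$. The same calculation shows that ties in this rounding are the only obstacle to strict consistency when the weight is positive.

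## References

Embrechts, P. and G. Puccetti (2006). Bounds for functions of multivariate risks. *Journal of Multivariate Analysis* 97, 526–547.

Fissler, T., R. Frongillo, J. Hlavinová, and B. Rudloff (2021). Forecast evaluation of quantiles, prediction intervals, and other set-valued functionals. *Electronic Journal of Statistics* 15, 1034–1084. arXiv:1910.07912.

Gneiting, T. and A. E. Raftery (2007). Strictly proper scoring rules, prediction, and estimation. *Journal of the American Statistical Association* 102, 359–378.

Hartigan, J. A. (1987). Estimation of a convex density contour in two dimensions. *Journal of the American Statistical Association* 82, 267–270.

Laio, F. and S. Tamea (2007). Verification tools for probabilistic forecasts of continuous hydrological variables. *Hydrology and Earth System Sciences* 11, 1267–1277.

Lloyd, S. P. (1982). Least squares quantization in PCM. *IEEE Transactions on Information Theory* 28, 129–137.

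Matheson, J. E. and R. L. Winkler (1976). Scoring rules for continuous probability distributions. *Management Science* 22, 1087–1096.

Meng, X., J. W. Taylor, S. Ben Taieb, and S. Li (2023). Scores for multivariate distributions and level sets. *Operations Research*, doi:10.1287/opre.2020.0365. arXiv:2002.09578.

Müller, D. W. and G. Sawitzki (1991). Excess mass estimates and tests for multimodality. *Journal of the American Statistical Association* 86, 738–746.

Pic, R., C. Dombry, P. Naveau, and M. Taillardat (2024). Proper scoring rules for multivariate probabilistic forecasts based on aggregation and transformation. arXiv:2407.00650.

Rigollet, P. and R. Vert (2009). Optimal rates for plug-in estimators of density level sets. *Bernoulli* 15, 1154–1178.

Waghmare, K. and J. Ziegel (2025). Proper scoring rules for estimation and forecast evaluation. arXiv:2504.01781.

## Appendix A. Assumption in Theorems 1 and 2

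**Assumption 1.** For all $P_X,P_Y\in\mathcal V^d$:

(a) The weight $h$ is nonnegative and integrable. The convolution is well defined, in the sense that $P_Y*|w|$ is locally finite and $P_Y*w$ has a density $g_Y$.

(b) The kernel $w$ is a function, $\|g_Y\|<\infty$, and $c(y):=\int w(z-y)^2\,d\lambda(z)$ satisfies $\mathbb E\,c(Y)<\infty$.

(c) $\mathbb E\int|g_X|\,d|\mu_Y|<\infty$.

These are the conditions of Meng et al., with two conventions made explicit. The convolution has a density, as it must for its square to appear in (2) and (3). Integrability in (c) means absolute integrability, as is needed to apply Fubini's theorem. The second convention adds nothing when $w\ge0$. It also adds nothing under (b), because the Cauchy–Schwarz inequality gives $\int|g_X|\,d|\mu_y|\le\|g_X\|\,c(y)^{1/2}$.

## Appendix B. Proofs of Theorems

**Proof of Theorem 1.** Assumption 1(c) with $P_X=P_Y$, together with (1), gives $\|g_Y\|<\infty$ for every $P_Y\in\mathcal V^d$. Hence every $g_X$ is admissible. Since $S'(P_X,y)=Q(g_X,y)$, identity (5) shows that the divergence is $\|g_X-g_Y\|^2\ge0$. If $h>0$ a.e., this vanishes only when $g_X=g_Y$ a.e., which gives strict propriety. Under Assumption 1(b), $S(P_X,Y)=S'(P_X,Y)+c(Y)$ almost surely, and the integrable term $c(Y)$ cancels from the divergence. ∎

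**Proof of Theorem 2.** (a) The function $2\alpha\mathbf 1_A$ is admissible, because $\lambda$ is finite and $\mathbb E\,\mu_Y(A)=\langle\mathbf 1_A,g_Y\rangle<\infty$ by (1). By (7) and (5), the score is integrable and
$$
4\alpha\,\mathbb E\,(S')^\Gamma(A,Y;\alpha)=\|2\alpha\mathbf 1_A-g_Y\|^2-\|g_Y\|^2.
$$
The distance is least exactly when, for $\lambda$-almost every $z$, the value $2\alpha\mathbf 1_A(z)$ is a point of $\{0,2\alpha\}$ nearest to $g_Y(z)$. That point is $2\alpha$ if $g_Y(z)>\alpha$, is $0$ if $g_Y(z)<\alpha$, and may be either if $g_Y(z)=\alpha$. This is (8).

(b) If $h>0$ a.e., then $\lambda$ and Lebesgue measure have the same null sets. The two extreme sets in (8) differ by $\{g_Y=\alpha\}$.

(c) Since $g_X\ge0$, we have pointwise
$$
\tfrac12g_X^2=\int_0^\infty\alpha\,\mathbf 1\{g_X\ge\alpha\}\,d\alpha,
\qquad
g_X=\int_0^\infty\mathbf 1\{g_X\ge\alpha\}\,d\alpha.
$$
Integrate the first identity against $\lambda$ and the second against the $\sigma$-finite measure $\mu_y$, using Tonelli's theorem. Both results are finite, and their difference is (9). ∎

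## Appendix C. Discussion of the Closure Condition in Section 4.2

**Proof of Proposition 1.** Write $U=\{g_Y>\alpha\}$ and $L=L(g_Y;\alpha)$.

(a) Let $K\subset[0,1]$ be the Smith–Volterra–Cantor set. It is compact and nowhere dense, contains $0$ and $1$, and has measure $1/2$. Put $\psi(z)=\operatorname{dist}(z,K)$ on $[0,1]$ and $\psi=0$ elsewhere. Since $\psi$ is 1-Lipschitz,
$$
F(z)=\tfrac12\big(1+z+\psi(z)\big),\qquad -1\le z\le1,
$$
is nondecreasing and Lipschitz, with $F(-1)=0$ and $F(1)=1$. It is therefore the CDF of a distribution $P_Y$ on $[-1,1]$ with a bounded density.

Take $\mathcal V^1=\{P_Y\}$, $w=\mathbf 1_{[0,1]}$ and $\alpha=1/2$, and let $h$ be the standard normal density. All of Assumption 1 holds, because $w$ and $g_Y$ are bounded and $\lambda$ is finite. We have $g_Y(z)=F(z)-F(z-1)$, so
$$
g_Y(z)=
\begin{cases}
F(z)<\tfrac12, & z<0,\\[2pt]
\tfrac12\big(1+\psi(z)\big), & 0\le z\le1,\\[2pt]
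1-F(z-1)<\tfrac12, & z>1.
\end{cases}
$$
Thus $L=[0,1]$ and $U=[0,1]\setminus K$. Condition (10) holds because $K$ is nowhere dense. By (8), both $U$ and $L$ minimize the expected score, yet they differ by a set of measure $1/2$.

(b) Let $e=(1,\dots,1)$. If $z\in\overline U$ and $t>0$, some point of $U$ is coordinatewise at most $z+te$, so $z+te\in U$ by monotonicity. Hence the Borel set $\overline U\setminus U$ meets each line parallel to $e$ in at most one point, and it is null by Fubini's theorem. By (10), this set is $\{g_Y=\alpha\}$, and Theorem 2(b) applies.

(c) The set $U$ is open, so $L=\overline U$ is the closure of its interior. Let $A$ be any minimizer with the same property. By (8), the open sets $U\setminus A$ and $(\operatorname{int}A)\setminus L$ are null, and hence empty. Taking closures gives $L\subseteq A$ and $A\subseteq L$. ∎
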